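# Aigner's inequalities for Markov numbers by deletion and reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagisquet, Pelantová, Tavenas and Vuillon extended the Markov numbers to all pairs of nonnegative integers by minimizing an entry of a matrix product. They proved three inequalities for these minima, which imply Aigner's fixed numerator, fixed denominator and fixed sum conjectures. We prove these inequalities in half a page, without knowing where the minima are attained. Two follow by deleting a letter and the third by one reflection. A short descent then finds all the minimizers and identifies the minima at coprime pairs with the Markov numbers. The proofs are self-contained and use only words and $2\times2$ matrices.

## 1. Introduction

### 1.1. Statements

For a word $w$ in the letters $a,b$, let $M(w)$ be the matrix product obtained by substituting

$$
a\mapsto A=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad
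b\mapsto B=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
$$

The empty word gives the identity $I$. Let $m(w)=M(w)_{12}$ be the upper right entry. Following [LPTV], for integers $p,q\ge0$ put

$$
m_{p,q}=\min\{\,m(w): w\text{ has }q\text{ letters }a\text{ and }p\text{ letters }b\,\}.
$$

These words encode the lattice paths from $(0,0)$ to $(q,p)$. A word that attains the minimum for its own letter counts is called *minimal*. The main theorem of [LPTV] is the following.

**Theorem 1.** *For all integers $p,q\ge0$:*

1. $m_{p,q}<m_{p,q+1}$;
2. $m_{p,q}<m_{p+1,q}$;
3. $m_{p+1,q}<m_{p,q+1}$ *if $p<q$.*

To state the link with Markov numbers, consider two binary trees. The *tree of words* has root $(a,ab,b)$ and branching rule

$$
(x,\,xy,\,y)\ \longrightarrow\ (x,\,xxy,\,xy),\quad (xy,\,xyy,\,y).
$$

At a node $(x,xy,y)$ we call $(x,y)$ a *Christoffel pair* and $xy$ a *Christoffel word*. These are the usual lower Christoffel words of length at least two [BLRS], but we use only the definition just given. The *Markov tree* has root $(1,2,1)$ and branching rule

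$$
(r,s,t)\ \longrightarrow\ (r,\,3rs-t,\,s),\quad (s,\,3st-r,\,t).
$$

The *slope* of a word is its number of $b$'s divided by its number of $a$'s. Concatenation takes mediants of slopes, so the slopes in the first tree form the Stern–Brocot tree. Thus each positive rational is the slope of exactly one Christoffel word, and the letter counts of that word are coprime.

The *Markov number* $m_{p/q}$ is the entry of the Markov tree at the position of the slope $p/q$. This is the usual indexing: the left child of the root has slopes $(0/1,1/2,1/1)$ and Markov numbers $(1,5,2)$.

Write $\bar z$ for the reversal of a word $z$. On words that begin with $a$ and end with $b$, define an involution by

$$
(azb)^*=a\bar zb.
$$

**Theorem 2.** *Let $p,q\ge1$, let $g=\gcd(p,q)$, and let $c$ be the Christoffel word of slope $p/q$. The minimal words with $q$ letters $a$ and $p$ letters $b$ are exactly $c^g$ and $(c^g)^*$. If $g=1$, then $m_{p,q}=m(c)=m_{p/q}$.*

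This is also a result of [LPTV]. When $p=0$ or $q=0$ there is only one word to consider; in particular $m_{0,1}=1=m_{0/1}$. Iterating Theorem 1 and applying Theorem 2 at the two endpoints gives the conjectures of Aigner [A, Conjecture 10.11].

**Corollary.** *Let $i\ge1$. Each of the inequalities*

$$
m_{p/q}<m_{p/(q+i)},\qquad m_{p/q}<m_{(p+i)/q},\qquad m_{p/q}<m_{(p-i)/(q+i)}
$$

*holds whenever its two indices are reduced fractions in $[0,1]$.*

### 1.2. Earlier proofs

Rabideau and Schiffler [RS] treated the fixed numerator conjecture using continued fractions. Three approaches are known to give all three conjectures.

**Lattice paths.** The proof in [LPTV] compares the values of powers of Christoffel words, and obtains Theorem 1 by showing that these words are minimal. It uses a four-part lemma on flips, two geometric inductions (flattening and lifting a path), and a third induction for non-coprime pairs. It also uses Fibonacci and Pell identities and quoted results on Christoffel and Cohn words.

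**Skein relations.** Independently, Lee, Li, Rabideau and Schiffler [LLRS] proved the conjectures and their extension to non-coprime pairs. They use snake graphs and skein relations from cluster algebras to prove a shortest-arc theorem, and from it a Ptolemy inequality. Huang [H] found the sharp range of directions of monotonicity by this method. Banaian [Ba] and Banaian and Huang [BH] extended it to $k$-Markov numbers.

**Convexity.** The shortest earlier derivation of the Corollary that I know is McShane's [Mc]. It rests on Cohn's correspondence between Markov numbers and simple closed geodesics on the modular torus, and on the convexity theorem of McShane and Rivin [MR] for the stable norm. Gaster [G] obtained the sharp directions in this way. O'Sullivan [O], who credits a related argument to Hines, proves the convexity and Gaster's theorem without hyperbolic geometry, by constructing and analysing a continuous encoding function.

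The convexity arguments use the formula $m_{p/q}=\frac23\cosh\|(q,p)\|$, which does not extend to $m_{p,q}$ at non-coprime pairs. At $(q,p)=(2,0)$ it gives $7/3$, whereas $m_{0,2}=3$. So they do not directly give all of Theorem 1.

### 1.3. What is new

The statements above are known. The contribution is their proof, which is simpler in two respects.

* **Theorem 1 is proved directly from the definition.** We take an arbitrary word counted on the larger side of an inequality and turn it into a word of smaller value counted on the other side. This needs no description of the minimizers, no Christoffel words, no convexity and no distinction between coprime and non-coprime pairs.
* **Theorem 2 is proved by one descent.** A single identity for the involution $*$ yields both the Markov recursion and the inequality that drives the descent. This replaces the three inductions on paths in [LPTV] and includes the equality cases.

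The only outside facts used are the Cayley–Hamilton identity for $2\times2$ matrices and the Stern–Brocot enumeration of the rationals, which is already needed to define $m_{p/q}$. Theorem 1 uses neither. We do not address the sharper results of [G, H].

Several ingredients have precedents. The reflection is the classical one for lattice paths. Special cases of our deletion and reflection are applied to powers of Christoffel words in [LPTV]. That paper also contains the equality $m(w^*)=m(w)$, and its flip lemma implies our Lemma 6. Reversing a factor to improve a product goes back to Motzkin and Straus [MS]; see also [HMST, DZ]. Lemma 5 is due to Cohn [C], and descent by regrouping blocks is classical in Markov's theory [Bo]. All of these ingredients are proved below in the form needed.

## 2. Proof of Theorem 1

Every $M(w)$ has determinant $1$, nonnegative entries, and diagonal entries at least $1$. If $w$ is nonempty, all its entries are positive.

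**Deletion.** If $\ell$ is a letter, then $M(\ell)-I$ is nonnegative and has upper right entry $1$. Hence, for any words $u,v$,

$$
m(u\ell v)-m(uv)=\bigl(M(u)\,(M(\ell)-I)\,M(v)\bigr)_{12}\ \ge\ M(u)_{11}M(v)_{22}>0.
$$

Deleting an $a$ from a word that attains $m_{p,q+1}$ proves part 1. Deleting a $b$ from a word that attains $m_{p+1,q}$ proves part 2.

**Reflection.** The *excess* of a word is its number of $a$'s minus its number of $b$'s. Let $p<q$ and let $w$ attain $m_{p,q+1}$, so that $w$ has excess at least $2$. We need a word of smaller value with one $a$ fewer and one $b$ more.

If $w=ua$, take $ub$. Indeed $u$ is nonempty and $A-B=\operatorname{diag}(-1,1)$, so $m(ua)-m(ub)=m(u)>0$.

Otherwise $w=w_0b$, where $w_0$ has excess at least $3$. Each letter changes the excess by $\pm1$, so $w_0$ has a shortest suffix of excess $2$, and all shorter suffixes have excess at most $1$. This suffix must begin with $aa$. Thus

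$$
w=u\,aa\,v\,b,\qquad\text{with } v\text{ of excess }0\text{ and }u\text{ nonempty}.
$$

Let $v'$ be obtained from $v$ by exchanging the letters $a$ and $b$. The word

$$
w'=u\,ab\,v'\,b
$$

has the required letter counts.

Exchanging the two coordinates turns $A$ into $B$ and $B$ into $A$, and it fixes the second column $(1,1)^T$ of $B$. So if the second column of $M(vb)$ is $(r,s)^T$, then the second column of $M(v'b)$ is $(s,r)^T$. Now

$$
AA\binom rs-AB\binom sr
=\binom{2r+3s}{3r+5s}-\binom{2r+3s}{3r+4s}=\binom0s.
$$

Multiplying by the first row of $M(u)$ gives

$$
m(w)-m(w')=s\,m(u)>0.
$$

This proves part 3. ∎

For example, $w=aab\cdot aa\cdot ba\cdot b$ has value $433$. Its reflection $w'=aab\cdot ab\cdot ab\cdot b$ has value $433-5\cdot5=408$.

## 3. Proof of Theorem 2

### 3.1. The involution

For any word $w$ put $\delta(w)=3m(w)-\operatorname{tr}M(w)$, and let $K=\begin{pmatrix}1&0\\3&1\end{pmatrix}$.

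**Lemma 3.** *If $w=azb$, then $M(w^*)=M(w)+\delta(w)K$. In particular $m(w^*)=m(w)$.*

*Proof.* Let $Z=M(z)$. Multiplying out $AZB$ gives

$$
m(w)=Z_{11}+Z_{12}+Z_{21}+Z_{22},\qquad
\operatorname{tr}M(w)=3Z_{11}+2Z_{12}+4Z_{21}+3Z_{22},
$$

so $\delta(w)=Z_{12}-Z_{21}$. Since $A$ and $B$ are symmetric, $M(\bar z)=Z^T$. Therefore

$$
M(w^*)-M(w)=A(Z^T-Z)B=\delta(w)\,A\begin{pmatrix}0&-1\\1&0\end{pmatrix}B=\delta(w)K.\qquad∎
$$

In every Christoffel pair $(x,y)$ the two words are distinct, $x$ begins with $a$, and $y$ ends with $b$. The involution acts on the blocks $x,y$ just as it acts on letters.

**Lemma 4.** *If $(x,y)$ is a Christoffel pair, $n\ge0$ and $z_1,\dots,z_n\in\{x,y\}$, then*

$$
(x\,z_1\cdots z_n\,y)^*=x\,z_n\cdots z_1\,y.
$$

*Proof.* For $(a,b)$ this is the definition. Assume it for $(x,y)$.

For the pair $(x,xy)$, write $z_i=xe_i$, where $e_i$ is empty or equal to $y$. The word in question is $x\,(xe_1xe_2\cdots xe_nx)\,y$.

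For the pair $(xy,y)$, write $z_i=e_iy$, where $e_i$ is empty or equal to $x$. The word in question is $x\,(ye_1ye_2\cdots ye_ny)\,y$.

In both cases the assumption says that $*$ reverses the order of the $e_i$, and hence of the $z_i$. ∎

**Lemma 5.** *If $c$ is the Christoffel word of slope $p/q$, then $\delta(c)=0$ and $m(c)=m_{p/q}$.*

*Proof.* Lemma 4 with $n=0$ gives $c^*=c$, so $\delta(c)=0$ by Lemma 3. Also $\delta(a)=\delta(b)=0$. Hence every word $x$ in the tree has $\operatorname{tr}M(x)=3m(x)$, and Cayley–Hamilton gives $M(x)^2=3m(x)M(x)-I$. At each node $(x,xy,y)$ we therefore have

$$
m(xxy)=3m(x)\,m(xy)-m(y),\qquad m(xyy)=3m(xy)\,m(y)-m(x).
$$

This is the branching rule of the Markov tree, and the values at the root are $(1,2,1)$. ∎

**Lemma 6.** *Let $(x,y)$ be a Christoffel pair, let $c=xy$, and let $k\ge1$. Then $xc^ky=(c^{k+1})^*$. If $u,v$ are words, not both empty, then*

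$$
m(u\,xc^ky\,v)>m(u\,c^{k+1}\,v).
$$

*Proof.* The first claim is Lemma 4 applied to $c^{k+1}=x(yx)^ky$.

Put $d_j=\delta(c^j)$ and $t=\operatorname{tr}M(c)\ge2$. Then $d_0=-2$ and $d_1=0$. Since $\delta$ is linear in the matrix, Cayley–Hamilton gives

$$
d_{j+1}-d_j=(t-2)d_j+(d_j-d_{j-1})\qquad(j\ge1).
$$

So the sequence is strictly increasing, and $d_{k+1}>0$. By Lemma 3, and since $K\ge I$ entrywise,

$$
m(u\,xc^ky\,v)-m(u\,c^{k+1}\,v)=d_{k+1}\bigl(M(u)KM(v)\bigr)_{12}\ge d_{k+1}\,m(uv)>0.\qquad∎
$$

### 3.2. The descent

Let $w$ attain $m_{p,q}$, where $p,q\ge1$. We show that $w$ or $w^*$ is a power of a Christoffel word.

**Step 1: $w$ begins with $a$ and ends with $b$.** Otherwise $w$ has a prefix or a suffix of the form $bza$. The matrices $M(bza)$ and $M(a\bar zb)$ are transposes of each other, so they have the same diagonal. Moreover

$$
m(bza)=(2\ \ 1)\,M(z)\binom12>(1\ \ 1)\,M(z)\binom11=m(a\bar zb).
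$$

Since $m(uv)=M(u)_{11}\,m(v)+m(u)\,M(v)_{22}$ for all words $u,v$, replacing that prefix or suffix by $a\bar zb$ lowers the value. This contradicts minimality.

**Step 2: use as few blocks as possible.** By Step 1 we can write

$$
w=x\,z_1\cdots z_n\,y,\qquad (x,y)\text{ a Christoffel pair},\quad z_i\in\{x,y\},
$$

for instance with $(x,y)=(a,b)$. Choose such an expression with $n$ least. If $n=0$, then $w$ is a Christoffel word. So assume $n\ge1$, and consider the two lists

$$
L_x=(x,z_1,\dots,z_n,x),\qquad L_y=(y,z_1,\dots,z_n,y),
$$

with positions numbered $0,\dots,n+1$.

The list $L_y$ has two adjacent $y$'s. Otherwise $z_1=z_n=x$, and every block $y$ of $w$ follows a block $x$. Merging each $y$ with the preceding $x$ would then give a shorter expression, for the pair $(x,xy)$.

Likewise $L_x$ has two adjacent $x$'s. Otherwise $z_1=z_n=y$, and merging each block $x$ of $w$ with the following $y$ would give a shorter expression, for the pair $(xy,y)$.

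**Step 3: apply Lemma 6.** Say that $L_x$ has $x,x$ at positions $i,i+1$, and that $L_y$ has $y,y$ at positions $j,j+1$. The lists agree at positions $1,\dots,n$, and $n\ge1$, so $i\ne j$.

By Lemma 3, $w^*$ is also minimal. By Lemma 4, passing from $w$ to $w^*$ reverses both lists. We may therefore assume that $i<j$.

Then $i+1\le n$ and $j\ge1$. So both repetitions occur in the block list $(x,z_1,\dots,z_n,y)$ of $w$ itself, with $x,x$ before $y,y$. Choose two such repetitions as close together as possible. The blocks between them alternate, so

$$
w=u\,x(xy)^ky\,v
$$

for some $k\ge1$ and some words $u,v$. The word $u(xy)^{k+1}v$ has the same letter counts as $w$. By Lemma 6 and minimality, $u$ and $v$ are empty, and $w^*=(xy)^{k+1}$.

**Conclusion.** Every word attaining $m_{p,q}$ is thus $c^h$ or $(c^h)^*$ for some Christoffel word $c$ and some $h\ge1$. Counting letters shows that $c$ has slope $p/q$ and that $h=\gcd(p,q)=g$. The words $c^g$ and $(c^g)^*$ have the same value by Lemma 3, so both are minimal. If $g=1$, Lemma 5 gives $m_{p,q}=m(c)=m_{p/q}$. This proves Theorem 2. ∎
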